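# Hamiltonian and Lagrangian structures of time-dependent reductions by degenerate integrals and nonlocal symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ugaglia proved that an evolutionary PDE restricts to a time-dependent Hamiltonian and Lagrangian system on the stationary points of a nondegenerate first integral $I$. We remove the nondegeneracy assumption. We also replace the Euler–Lagrange constraint by $A^*\delta I=0$, where $A$ is a differential operator whose image is closed under commutators. This covers nonlocal symmetries generated by nonlocal Hamiltonian operators. The reduced Poisson bracket exists even when the stationary manifold is singular or infinite-dimensional, and we give explicit Hamiltonians and Lagrangians. We apply the results to restricted flows of multi-Hamiltonian systems, and exhibit scaling reductions of Hamiltonian PDEs that have no invariant rational Poisson bracket.

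## Introduction

Let
$$u_t=F(x,t,u,u_x,\dots),\qquad u=(u^1,\dots,u^N),\tag{0.1}$$
be an evolutionary system. Let $I=\int L\,dx$ be a first integral, possibly depending on $x$ and $t$, so that
$$D_tL=D\Lambda,\tag{0.2}$$
where $D$ and $D_t$ are the total derivatives in $x$ and $t$.

The equation $\delta I/\delta u=0$ defines an invariant manifold. Bogoyavlenskii and Novikov [BN] showed that the flows of a Hamiltonian hierarchy restrict to Hamiltonian flows on such manifolds, and Mokhov [Mo] treated arbitrary evolution systems. For time-dependent $I$, Ugaglia [Ug] proved that the restricted flow has the Lagrangian $\Lambda$ and the Hamiltonian
$$H=\sum_i p_iD_tq_i-\Lambda,\tag{0.3}$$
where $p,q$ are the Ostrogradsky coordinates of $L$.

Her theorems assume that the constraint has Euler–Lagrange form and that $L$ is nondegenerate. The first assumption already excludes the third-order ODE for self-similar solutions of KdV. It also excludes the reductions by nonlocal master symmetries studied in [AK].

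The strongest later result we know is due to Druzhkov [Dr], who uses the invariant reduction of [DC]. Under regularity conditions, a local Hamiltonian operator invariant under a local symmetry induces a Poisson bivector on the finite-dimensional system of invariant solutions. His theorem also applies to non-evolutionary equations and to more independent variables, which we do not consider. Explicit Hamiltonians for scaling reductions of coupled KdV systems are given in [Fo].

We study the constraint
$$A^*\frac{\delta I}{\delta u}=0,\tag{0.4}$$
where $A$ is a differential operator whose image is closed under commutators of evolutionary vector fields. Ugaglia's case is $A=1$. If $P=AB^{-1}$ is a local or nonlocal Hamiltonian operator, then (0.4) is the stationary equation of the symmetry $P\,\delta I/\delta u$, which may itself be nonlocal.

Our first result, Theorem 2.1, gives an invariant Poisson bracket on (0.4) and a formula for the Hamiltonian extending (0.3). For polynomial or analytic data the bracket requires no regularity of (0.4) at all. Theorem 2.2 gives canonical coordinates and bounds the corank. For $A=1$ it proves (0.3), with the necessary boundary correction, for degenerate integrals, including those whose stationary points depend on arbitrary functions. Our second result, Theorem 3.1, extends the Lagrangian description to (0.4) and shows that the two variational problems, in $x$ and in $t$, are equivalent.

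Several ingredients are known. The operators $A$ are the pre-Hamiltonian operators, or anchors of variational Lie algebroids, of [KL], [CMW]. Conditions (1.2) and (1.3) below define an integrable Lagrange anchor. Under regularity assumptions such an anchor is known to give a bracket on solutions [KLS], [Sh], so we do not claim the existence of a bracket for a single regular ODE. Our construction adapts the bracket of conservation laws in [Di]. For $A=1$, its classical counterpart is the Dirac–Bergmann algorithm [HT], which assumes regularity at each step.

To our knowledge, the new points are the reduction theorem for nonlocal structures and symmetries, the formulas for the Hamiltonian and Lagrangian for general $A$, and the removal of regularity assumptions.

Section 1 introduces the constraints. Sections 2 and 3 contain the Hamiltonian and Lagrangian formulations. Section 4 gives the applications and shows that an arbitrary symmetry reduction of a Hamiltonian PDE need not be Hamiltonian.

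## 1. Infinite-dimensional structures and stationary manifolds

### 1.1 Notation

Write $u_k=D^ku$, and let $\langle\,,\rangle$ be the pointwise scalar product. Put
$$\partial_\phi=\sum_k\langle D^k\phi,\partial/\partial u_k\rangle,\qquad \ell_f\phi=\partial_\phi f,\qquad D_t=\partial_t+\partial_F,\qquad \delta I=\ell_L^*(1).$$
Then $[\partial_\phi,\partial_\psi]=\partial_{[\phi,\psi]}$, where $[\phi,\psi]=\partial_\phi\psi-\partial_\psi\phi$.

The letters $\alpha,\beta$ denote test functions. Their derivatives $\alpha_k,\beta_k$ are new variables, on which $\partial_\phi$ and $\partial_t$ do not act. For $K=\sum K_kD^k$, Green's formula reads
$$\langle\psi,K\alpha\rangle-\langle K^*\psi,\alpha\rangle=D\,\Gamma_K(\alpha,\psi),\qquad \Gamma_K(\alpha,\psi)=\sum_{j<k}\big\langle\alpha_j,(-D)^{k-1-j}(K_k^T\psi)\big\rangle.\tag{1.1}$$

**Lemma 1.1.** *Let $h$ be linear in the $\alpha_k$, with coefficients in any differential ring. If $Dh$ contains no $\alpha_k$ with $k\ge1$, then $h=0$.*

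**Proof.** If $\alpha_k$ is the highest derivative in $h$, then $\alpha_{k+1}$ occurs in $Dh$ with the same coefficient. Q.E.D.

Let $\mathcal A=\bigcup\mathcal A_n$, where $\mathcal A_n$ is an algebra of functions of $x,t,u,\dots,u_n$ closed under partial derivatives. For $E\in\mathcal A^r$, let $\mathcal I$ be the ideal generated by the components of all $D^kE$. Let $S$ be its zero set, and put $\mathcal O=\mathcal A/\mathcal I$. We call $S$ *finite-dimensional* if some $\mathcal A_n$ maps onto $\mathcal O$.

A point of $S$ is *regular* if near it $\mathcal I$ is differentially generated by equations
$$u^i_{n_i}=g^i,\qquad i=1,\dots,s\le N,$$
whose right sides contain no $u^j_k$ with $j\le s$, $k\ge n_j$. The remaining *parametric* derivatives, together with $x,t$, are then coordinates on $S$. This is a condition on the ideal, not on a Hessian.

We work over $\mathbb R$ or $\mathbb C$, in any of three settings:

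- **(a)** polynomials, with finitely many functions such as $1/u_x$, $e^u$, $\sin u$, $\cos u$ adjoined, and $E$ arbitrary;
- **(b)** analytic germs at any point of $S$, and $E$ arbitrary;
- **(c)** smooth germs at a regular point.

Each setting has the following property.

**(N)** For every $n$ there is $n'$ such that each element of $\mathcal I\cap\mathcal A_n$ is a combination of the components of $E,\dots,D^{n'}E$ with coefficients in $\mathcal A_{n'}$.

In (a) and (b) this holds because $\mathcal A_n$ is Noetherian. In (c) it follows from Hadamard's lemma.

### 1.2 Admissible pairs

An $N\times r$ differential operator $A$ is *involutive* if there is a bidifferential operator $C$ with
$$[A\alpha,A\beta]=A\,C(\alpha,\beta).\tag{1.2}$$
For vector functions $a,b$ we then have $[Aa,Ab]=A[a,b]_A$, where
$$[a,b]_A=\partial_{Aa}b-\partial_{Ab}a+C(a,b).$$

The pair $(A,E)$ is *admissible* if, in addition, $M=\ell_EA$ satisfies
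$$\langle\beta,M\alpha\rangle-\langle\alpha,M\beta\rangle=\langle C(\alpha,\beta),E\rangle+Dw(\alpha,\beta)\tag{1.3}$$
for some bidifferential expression $w$. The flow (0.1) *preserves* the pair if there is a differential operator $K$ with
$$D_t(A)=\ell_FA-AK,\qquad D_tE=-K^*E.\tag{1.4}$$
Here $D_t(A)$ is obtained by differentiating the coefficients of $A$.

For $E=A^*\delta I$, integration by parts defines the boundary form $\theta$:
$$\ell_LA\alpha=\langle\alpha,E\rangle+D\theta(\alpha).\tag{1.5}$$

**Lemma 1.2.** *Let $A$ be involutive, let $I$ be a first integral, and put $E=A^*\delta I$.*

1. *The pair $(A,E)$ is admissible, with $w=\theta(C(\alpha,\beta))-\partial_{A\alpha}\theta(\beta)+\partial_{A\beta}\theta(\alpha)$.*
2. *The first equation in (1.4) implies the second. It holds whenever $\partial_tA=0$ and $F=A\varphi$ for some $\varphi\in\mathcal A^r$.*
3. *If (1.4) holds and we set $D_t\alpha=K\alpha$, then*
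$$\ell_\Lambda A\alpha=D_t\theta(\alpha)+\Gamma_K(\alpha,E).\tag{1.6}$$

**Proof.** 1) Apply $[\partial_{A\alpha},\partial_{A\beta}]=\partial_{AC(\alpha,\beta)}$ to $L$ and use (1.5).

2) We have $\ell_{D_tf}=D_t(\ell_f)+\ell_f\ell_F$. Thus (0.2) gives $D_t\delta I=-\ell_F^*\delta I$, and
$$D_tE=(A^*\ell_F^*-K^*A^*)\delta I-A^*\ell_F^*\delta I=-K^*E.$$
If $\partial_tA=0$ and $F=A\varphi$, then
$$(D_t(A)-\ell_FA)\beta=[A\varphi,A\beta]=A\big(C(\varphi,\beta)-\ell_\varphi A\beta\big),$$
which determines a suitable $K$.

3) Now $D_t(A\alpha)=\ell_FA\alpha$, so $D_t(\ell_fA\alpha)=\ell_{D_tf}A\alpha$. Applying $D_t$ to (1.5) gives
$$D(\ell_\Lambda A\alpha)=\langle K\alpha,E\rangle-\langle\alpha,K^*E\rangle+DD_t\theta(\alpha).$$
Conclude by (1.1) and Lemma 1.1. Q.E.D.

**Example 1.** Take $A=1$, $C=0$ and $K=\ell_F$. Here $F$ and its integral $I$ are arbitrary.

**Example 2.** Let $P$ be a local Hamiltonian operator preserved by (0.1), and let $G$ be a local symmetry of (0.1) that also preserves $P$. This is the setting of [Dr] for evolution systems.

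Take $A=P$, $E=G$ and $C(\alpha,\beta)=\delta\!\int\langle\beta,P\alpha\rangle dx$. Then (1.2) is the Jacobi identity for $P$. Modulo total derivatives, the two sides of (1.3) differ by
$$\langle\beta,(\ell_GP+P\ell_G^*-\partial_G(P))\alpha\rangle=0.$$
Finally, (1.4) holds with $K=-\ell_F^*$.

**Example 3.** Let $P=AB^{-1}$ be a minimal fractional decomposition of a $t$-independent nonlocal Poisson structure. By [DK], the pairs $B\alpha\oplus A\alpha$ form a Dirac structure over the field of fractions. In particular they are closed under the Dorfman bracket, whose vector part is the commutator.

Minimality gives a Bézout identity $XA+YB=1$. It expresses the parameter of this bracket as a bidifferential operator $C$. Thus $A$ is involutive once finitely many denominators are adjoined to $\mathcal A$.

A Hamiltonian equation for $P$ has the form $F=A\varphi$ with $B\varphi=\delta\!\int h\,dx$. Hence Lemma 1.2 applies to each of its first integrals $I$. Since $P=-(B^*)^{-1}A^*$, the symmetry $u_s=P\delta I$ reads
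$$B^*u_s=-A^*\delta I,$$
and its stationary equation is (0.4). If this symmetry happens to be local, $u_s=G$, then (0.4) is $B^*G=0$. This equation allows for all integration constants in $P$ and contains $G=0$ as an invariant subsystem.

## 2. Reductions of evolutionary systems: Hamiltonian formulation

Call $f\in\mathcal O$ an *observable* if all $D^kf$ have representatives in one and the same $\mathcal A_n$. The observables form an algebra $\mathcal P$. It is stable under $D$, and under $D_t$ when (1.4) holds. If $S$ is finite-dimensional, then $\mathcal P=\mathcal O$. In general, this definition discards the quantities that depend on arbitrary functions.

We shall turn each observable into a formal first integral of $E=0$. Put
$$\hat{\mathcal A}=\bigcup_n\mathcal A_n[[\xi]],\qquad D\xi=1,$$
and let all partial derivatives act on the coefficients. Write $\equiv$ for congruence modulo $\hat{\mathcal I}=\mathcal I\hat{\mathcal A}$. By (N), an element of $\hat{\mathcal A}$ lies in $\hat{\mathcal I}$ exactly when all its coefficients lie in $\mathcal I$. Let $\epsilon:\hat{\mathcal A}\to\mathcal O$ be evaluation at $\xi=0$.

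A *lift* of $f\in\mathcal O$, with *multiplier* $a\in\hat{\mathcal A}^r$, is an element $\hat f$ such that
$$\epsilon\hat f=f,\qquad D\hat f=\langle a,E\rangle.\tag{2.1}$$

**Lemma 2.1.** *An element of $\mathcal O$ has a lift if and only if it is an observable.*

**Proof.** See Appendix 2.A.

For observables $f,g$, with lifts $\hat f,\hat g$ and multipliers $a,b$, define
$$\{f,g\}=\epsilon\big(\partial_{Aa}\hat g\big).\tag{2.2}$$

**Theorem 2.1.** *Let $(A,E)$ be an admissible pair.*

**(i)** *Formula (2.2) is independent of the choices and makes $\mathcal P$ a Poisson algebra, in which $x$ and $t$ are central. The operator $D$ is a derivation of the bracket. So is $D_t$, for every flow preserving the pair.*

**(ii)** *Let $E=A^*\delta I$ for a first integral $I$, and let $\partial_tA=0$ and $F=A\varphi$. Suppose that $\partial_tL$ is an observable, as it always is when $S$ is finite-dimensional. Then*
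$$H=\theta(\varphi)-\Lambda$$
*is an observable, and the reduced flow is*
$$D_tg=\nabla_tg+\{g,H\},\qquad \nabla_tg=\epsilon\big(\partial_t\hat g+\dot\theta(b)\big),\qquad \dot\theta=\partial_t\theta.\tag{2.3}$$
*The explicit time derivative $\nabla_t$ depends only on $A$ and $L$. It is a derivation of both the product and the bracket. The same statement holds with $t,F,\Lambda$ replaced by $x,u_x,L$.*

**Proof.** We first show that the bracket is well defined, then prove the Jacobi identity and invariance, and finally compute the Hamiltonian. The key fact is the following.

**Lemma 2.2.** *The form $w$ is skew-symmetric modulo $\mathcal I$. For every lift $\hat g$ with multiplier $b$,*
$$Mb\equiv0,\qquad \ell_{\hat g}A\alpha\equiv w(\alpha,b).\tag{2.4}$$

**Proof.** See Appendix 2.A.

**1)** Since $\partial_{Aa}E=Ma\equiv0$, the derivation $\partial_{Aa}$ preserves $\hat{\mathcal I}$. It also annihilates $\xi$. It therefore induces a derivation $X_f$ of $\mathcal O$, which annihilates $x$ and $t$, and $\{f,g\}=X_fg$. In particular (2.2) does not depend on the lift of $g$. By (2.4),
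$$\partial_{Aa}\hat g\equiv w(a,b)\equiv-\partial_{Ab}\hat f.\tag{2.5}$$
Thus the bracket is skew-symmetric, is independent of the lift and multiplier of $f$, and satisfies the Leibniz rule.

**2)** Put $h=\partial_{Aa}\hat g-\partial_{Ab}\hat f-w(a,b)$. By (2.5), $\epsilon h=\{f,g\}$. By (2.1) and (1.3),
$$Dh=\langle\partial_{Aa}b-\partial_{Ab}a,E\rangle+\langle b,Ma\rangle-\langle a,Mb\rangle-Dw(a,b)=\langle[a,b]_A,E\rangle.$$
Hence $\{f,g\}$ is an observable with multiplier $[a,b]_A$. Since $\partial_{A[a,b]_A}=[\partial_{Aa},\partial_{Ab}]$, for every observable $k$ we obtain
$$\{\{f,g\},k\}=\{f,\{g,k\}\}-\{g,\{f,k\}\}.$$

**3)** Assume (1.4). Then
$$D(D_t\hat f)=\langle D_ta,E\rangle-\langle a,K^*E\rangle=\langle(D_t-K)a,E\rangle+D\Gamma_K(a,E).$$
So $D_t\hat f-\Gamma_K(a,E)$ is a lift of $D_tf$ with multiplier $(D_t-K)a$. On the other hand,
$$[D_t,\partial_{Aa}]=\partial_{(D_t-\ell_F)Aa}=\partial_{A(D_t-K)a}.$$
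Applying this to $\hat g$ and setting $\xi=0$ gives
$$D_t\{f,g\}=\{D_tf,g\}+\{f,D_tg\}.$$

For the $x$-flow, repeat the argument with $F=u_x$ and $K=D$, replacing $D_t$ by $\partial_x+\partial_{u_x}=D-\partial/\partial\xi$. This proves (i).

**4)** In the situation of (ii), formulas (1.5) and (0.2) give
$$DH=-\partial_tL-\langle\varphi,E\rangle.\tag{2.6}$$
Thus $H$ is an observable. Differentiating (1.5) explicitly in $t$, and using (1.4), we also have
$$\ell_{\partial_tL}A\alpha=\langle\alpha,\partial_tE\rangle+D\dot\theta(\alpha),\qquad \partial_tE+M\varphi=D_tE\equiv0.$$
Apply $\partial_{A\alpha}$ to (2.6). These two relations and (1.3) yield
$$D\big(\ell_HA\alpha+\dot\theta(\alpha)\big)\equiv\langle\alpha,M\varphi\rangle-\langle\varphi,M\alpha\rangle\equiv Dw(\varphi,\alpha).$$
By Lemma 1.1, $\ell_HA\alpha+\dot\theta(\alpha)\equiv w(\varphi,\alpha)$.

Set $\alpha=b$. By (2.4), $w(\varphi,b)\equiv\partial_F\hat g$, so
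$$\{g,H\}+\epsilon\dot\theta(b)=\epsilon(D_t\hat g-\partial_t\hat g).$$
This is (2.3). The formula for $\nabla_t$ involves only $A$ and $L$. The equality $\nabla_t=D_t-\{\cdot,H\}$ shows that it is well defined and is a derivation of both operations. The $x$-flow is handled as in step 3. Q.E.D.

**Remark 1.** Near a regular point of a finite-dimensional $S$, take as coordinates $x$, $t$ and first integrals $y_i$ of $\nabla_t$. The brackets $\{y_i,y_j\}$ are then independent of $t$, and (2.3) becomes $D_ty_i=\{y_i,H\}$.

**Remark 2.** If $\ell_E$ is invertible as a pseudodifferential operator over $\mathcal O$, the bracket has the closed form
$$\{f,g\}=\operatorname{res}\big(\ell_f\,\ell_E^{-1}A^*\ell_g^*\big).$$
Indeed, linearizing (2.1) gives $\ell_{\hat f}\ell_E^{-1}\equiv D^{-1}\circ a^T$, and $\operatorname{res}(D^{-1}\circ R)=R^*(1)$ for a differential operator $R$. Changing the representative of $f$ adds a differential operator, whose residue vanishes.

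We now pass to canonical coordinates. Below, $d$ is the differential at fixed $x,t$. Expressions linear in $\alpha$ are read as one-forms through $\alpha_k=du_k$, and skew bilinear expressions as two-forms.

**Theorem 2.2.** *Let (0.1) preserve an admissible pair, and let $o\in S$ be a regular point. Suppose that the data are analytic, or that $S$ is finite-dimensional near $o$.*

**(i)** *Near each point of an open dense subset of a neighbourhood of $o$, the observables are exactly the functions of $x,t$ and finitely many independent functions $p_i,q_i,c_j$. Their only nonzero brackets are $\{q_i,p_i\}=-\{p_i,q_i\}=1$. The $c_j$ are conserved by both flows, and both flows are Hamiltonian in $p,q$.*

**(ii)** *Let $A=1$ and $E=\delta I$, for any first integral $I$. Then there are no $c_j$, and $\theta=\sum p_i\,dq_i+d\sigma$ on $S$ for some function $\sigma$. The Hamiltonians are*
$$H^{(x)}=\sum p_iDq_i+D\sigma-L,\qquad H^{(t)}=\sum p_iD_tq_i+D_t\sigma-\Lambda.\tag{2.7}$$
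*In the coordinates $x,t,p,q$ they satisfy*
$$\partial_tH^{(x)}-\partial_xH^{(t)}+\{H^{(x)},H^{(t)}\}=0.\tag{2.8}$$
*If $S$ is finite-dimensional, this holds near $o$ itself.*

**(iii)** *If $S$ is finite-dimensional, the corank of the bracket at $o$, at fixed $x,t$, is at most the dimension of the space of formal power series solutions of $Aa=0$ along the solution through $o$.*

**Proof.** We need one more lemma.

**Lemma 2.3.** *Near each point of an open dense subset of a neighbourhood of $o$, there are functions $y_1,\dots,y_e$ with independent differentials such that $\mathcal P$ consists of the functions of $x,t,y$. Every two-form on $S$ annihilated by $D$ is a combination of the $dy_i\wedge dy_j$. If $S$ is finite-dimensional, this holds near $o$.*

**Proof.** See Appendix 2.A.

**1)** The lifts of the $y_i$ can be built from the Taylor series of the closed system $Dy=V(x,t,y)$ on a fixed neighbourhood. The bracket is therefore a Poisson bivector there.

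Where its rank is locally constant, Darboux's theorem with parameters gives $p,q,c$. The commuting derivations $D,D_t$ preserve the centre, so they induce a compatible system on the $c_j$. Replace the $c_j$ by first integrals of this system.

In these coordinates, $D-\partial_x$ and $D_t-\partial_t$ preserve the canonical bracket and annihilate $x,t,c$. They are therefore locally Hamiltonian. This proves (i).

**2)** Let $A=1$. Lemma 1.2 gives $w=-d\theta$, and (1.3) gives $Dw=0$ on $S$. By Lemma 2.3,
$$w=\tfrac12\sum w_{ij}\,dy_i\wedge dy_j.$$
Setting $\xi=0$ in (2.4) gives $dg=w(\cdot,X_g)$. For $g=y_k$ this reads
$$\sum_jw_{ij}\{y_k,y_j\}=\delta_{ik}.$$
Thus the bracket is nondegenerate at every point, and $d\theta=\sum dp_i\wedge dq_i$. The Poincaré lemma supplies $\sigma$.

On $S$, formulas (1.5) and (1.6) reduce to $dL=D\theta$ and $d\Lambda=D_t\theta$. Hence
$$dH^{(t)}=\sum_i\big(D_tq_i\,dp_i-D_tp_i\,dq_i\big),$$
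and similarly for $H^{(x)}$. So these are functions of $x,t,p,q$, and Hamilton's equations hold.

Finally, (2.7) and (0.2) give
$$D_tH^{(x)}-DH^{(t)}=\sum_i(D_tp_i\,Dq_i-Dp_i\,D_tq_i)=\{H^{(x)},H^{(t)}\}.$$
The left side equals $\partial_tH^{(x)}-\partial_xH^{(t)}+2\{H^{(x)},H^{(t)}\}$. This proves (2.8).

**3)** The Taylor map
$$\tau h=\sum_k(\epsilon D^kh)(o)\,\zeta^k/k!$$
is a homomorphism that kills $\hat{\mathcal I}$ and turns $D$ into $d/d\zeta$. Let $a_i$ be a multiplier of $y_i$. To a covector $\eta=\sum\eta_i\,dy_i$ at $o$, assign $a=\sum\eta_i\,\tau a_i$.

This assignment is injective. Indeed, $D(\ell_{\hat y_i}\alpha)\equiv\langle a_i,\ell_E\alpha\rangle$. If $a=0$, Lemma 1.1 gives $\sum\eta_i\,\tau\ell_{\hat y_i}=0$, and setting $\zeta=0$ gives $\eta=0$.

If $\eta$ lies in the kernel of the bracket, then $\sum\eta_i\{y_i,u_k\}(o)=0$ for every $k$. These numbers are the derivatives of $(\tau A)a$ at $\zeta=0$. Hence $(\tau A)a=0$, which proves (iii). Q.E.D.

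**Remark 3.** For nondegenerate $L$ and $A=1$, the Ostrogradsky coordinates satisfy $\theta=\sum p_i\,dq_i$. Thus $\sigma=0$, and (2.7) is (0.3). This recovers Theorem 2.1 of [Ug], and shows that $\nabla_t$ is then the derivative at fixed $p,q$.

**Remark 4.** Regularity of the ideal cannot be omitted from Theorem 2.2(ii). Take the classical example $L=\frac12e^vu_x^2$ of [HT], which is conserved by translation. Its ideal is not radical. Its stationary points are $u_x=0$, with $v$ arbitrary. On this set the only determined quantity is $u$, so the phase space is one-dimensional. Theorem 2.1(i) still applies to the nonreduced algebra $\mathcal O$.

### 2.A Appendix

**Proof of Lemma 2.1.** For $h=\sum h_k\xi^k$, the relation $Dh\equiv0$ means that
$$h_k=(-D)^kh_0/k!\quad\text{in }\mathcal O.$$
A series of bounded order with this property and with $\epsilon h=f$ exists exactly when $f$ is an observable.

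For such a series, (N) gives a finite sum $Dh=\sum_j\langle e_j,D^jE\rangle$ with $e_j\in\hat{\mathcal A}^r$. Integrating by parts, $Dh=\langle a,E\rangle+Dh'$ with $h'\equiv0$. Then $h-h'$ is a lift. Q.E.D.

**Proof of Lemma 2.2.** Symmetrizing (1.3) gives $D(w(\alpha,\beta)+w(\beta,\alpha))\equiv0$. By Lemma 1.1, $w$ is skew modulo $\mathcal I$.

Apply $\partial_{A\alpha}$ to $D\hat g=\langle b,E\rangle$ and use (1.3):
$$D(\ell_{\hat g}A\alpha)\equiv\langle b,M\alpha\rangle\equiv\langle\alpha,Mb\rangle+Dw(\alpha,b).$$
Lemma 1.1, over $\hat{\mathcal A}/\hat{\mathcal I}$, gives $\ell_{\hat g}A\alpha\equiv w(\alpha,b)$, and then $Mb\equiv0$. Q.E.D.

**Proof of Lemma 2.3.** If $S$ is finite-dimensional, take the parametric derivatives as the $y_i$. Otherwise the data are analytic, and we use an argument familiar in control theory [AMP].

Let $\mathcal K$ be the field of fractions of $\mathcal O$, and let $\Omega$ be the space of one-forms on $S$ over $\mathcal K$. It is generated by $du^1,\dots,du^N$ as a module over the Euclidean ring $\mathcal K[D]$. Hence
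$$\Omega=T\oplus\Phi,$$
where the torsion submodule $T$ is finite-dimensional over $\mathcal K$ and $\Phi$ is free. This decomposition is determined by finitely many meromorphic functions, so it persists at generic nearby points.

For any $\mathcal K[D]$-module $W$, the module $W\otimes_{\mathcal K}\Phi$ has no torsion. Indeed, $D$ raises the highest derivative of a basis of $\Phi$ by one, without changing its coefficient. It follows that $\bigwedge^2\Phi$ has no torsion, and that the torsion of $\bigwedge^2\Omega$ is $\bigwedge^2T$. In particular, a two-form killed by $D$ lies in $\bigwedge^2T$.

The map $T\to\bigwedge^2(\Omega/T)$ induced by $d$ is $\mathcal K$-linear and commutes with $D$. Its source is torsion and its target is torsion-free, so it vanishes. A basis of $T$ involves only finitely many variables. Frobenius' theorem therefore gives, at generic points, functions $y_i$ whose differentials form a basis of $T$.

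Since $d(Dy_i)\in T$, each $Dy_i$ is a function of $x,t,y$. Thus all functions of $x,t,y$ are observables. Conversely, if $f$ is an observable, the forms $D^kdf$ span a finite-dimensional space. So $df\in T$, and $f$ is a function of $x,t,y$. Q.E.D.

## 3. Reductions of evolutionary systems: Lagrangian formulation

Let $A$ be involutive, let $E=A^*\delta I$ for a first integral $I$, and assume (1.4). If $\alpha_t=K\alpha$, then $A\alpha$ solves the linearization of (0.1). We vary the action $J=\int\Lambda\,dt$, at fixed $x$, in these directions.

Suppose that $K=\sum_{k\le m}K_kD^k$, with $m\ge1$ and $K_m$ invertible. Then
$$D_t^n\alpha_j=K_m^n\,\alpha_{j+nm}+\text{lower derivatives}.$$
Hence the $D_t^n\alpha_j$, with $0\le j<m$ and $n\ge0$, form a basis of the expressions linear in $\alpha$. In other words, $\alpha_0,\dots,\alpha_{m-1}$ are arbitrary functions of $t$.

Integration by parts in $t$ defines the Euler–Lagrange expressions $\mathcal E_j$ of $J$:
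$$\ell_\Lambda A\alpha=\sum_{j<m}\langle\alpha_j,\mathcal E_j\rangle+D_t(\cdots).\tag{3.1}$$
They are unique by Lemma 1.1, applied with $D_t$ in place of $D$.

**Theorem 3.1.** *Under these assumptions,*
$$\mathcal E_j=\sum_{k>j}(-D)^{k-1-j}\big(K_k^TE\big).\tag{3.2}$$
*The $\mathcal E_j$ and their $t$-derivatives generate exactly the ideal $\mathcal I$. Thus the reduced $t$-flow is equivalent to the Euler–Lagrange system of $\Lambda$ for the variations $A\alpha$.*

**Proof.** Comparing (3.1) with (1.6) and (1.1) gives (3.2). Combining (3.2) with $D_tE=-K^*E$, we find
$$D_t^n\mathcal E_j=\pm(K_m^T)^{n+1}D^{\,nm+m-1-j}E+\cdots,$$
where the dots are linear in lower derivatives of $E$. The exponents $nm+m-1-j$ run once through all nonnegative integers. So the $D_t^n\mathcal E_j$ and the $D^kE$ are related by an invertible triangular transformation. Q.E.D.

**Remark.** For $A=1$ we have $K=\ell_F$, and $\mathcal E_j=\delta J/\delta u_j(t)$ in the coordinates $D_t^nu_j$. For a scalar equation this recovers Theorem 3.1 of [Ug]. Neither nondegeneracy of $L$ nor finite dimensionality of $S$ was used.

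## 4. Applications

### 4.1 Restricted flows of multi-Hamiltonian systems

Let the data be polynomial or analytic. Suppose that
$$F=P_1\varphi_1=\dots=P_k\varphi_k,$$
where the $P_j$ are $t$-independent involutive operators, for example local Hamiltonian operators. They need not be compatible. Let $I$ be a first integral, and let $\theta_L$ be its boundary form for $A=1$.

**Corollary 4.1.** *The constraint*
$$\delta I=y_1+\dots+y_k,\qquad P_j^*y_j=0\tag{4.1}$$
*is invariant under $u_t=F$, $(y_j)_t=-\ell_F^*y_j$. If it is finite-dimensional, this flow is Hamiltonian in the sense of (2.3), with*
$$H=\theta_L(F)+\sum_j\Gamma_{P_j}(\varphi_j,y_j)-\Lambda.\tag{4.2}$$

**Proof.** Introduce copies $v_1,\dots,v_k$ of $u$. Write $F[v_j]-F[u]=W_j(v_j-u)$, where the differential operator $W_j$ equals $\ell_F$ at $v_j=u$. Consider the system
$$u_t=F[u],\qquad (v_j)_t=F[v_j],\qquad (y_j)_t=-W_j^*y_j.$$
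It has the conserved density
$$\tilde L=L+\sum_j\langle y_j,v_j-u\rangle,$$
whose flux equals $\Lambda$ at $v_j=u$.

The operator $\tilde A=\operatorname{diag}(1,P_1[v_1],\dots,P_k[v_k],1,\dots,1)$ is involutive, and the flow lies in its image. The equation $\tilde A^*\delta\tilde I=0$ consists of $v_j=u$ and (4.1). Its boundary form is $\theta_L+\sum_j\Gamma_{P_j}(\cdot,y_j)$. Now apply Lemma 1.2 and Theorem 2.1. Q.E.D.

No Lax pair is needed. For members $P_j=P-\lambda_jP_0$ of a Poisson pencil, put $R=PP_0^{-1}$. Then (4.1) is a local form of the stationary equation
$$\prod_j(R-\lambda_j)\,P_0\delta I=0.$$

### 4.2 Master-symmetry reductions of KdV

We illustrate the formulas on the reductions of [AK], without claiming that this particular Garnier-type Hamiltonian system is new. For $u_t=6uu_x-u_{xxx}$, take
$$P_j=-D^3+4(u-\lambda_j)D+2u_x,\qquad \varphi_j=u+2\lambda_j,\qquad L=xu+3tu^2.$$
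The flux is
$$\Lambda=x(3u^2-u_{xx})+u_x+12tu^3-6tuu_{xx}+3tu_x^2.$$
The constraint is $x+6tu=\sum y_j$, $P_jy_j=0$. The case $k=1$ is the scaling reduction. For $k\ge2$ the symmetry is nonlocal.

For $t\neq0$, use the coordinates
$$y_j,\qquad s_j=Dy_j,\qquad z_j=\tfrac12D^2y_j-(v_j-\lambda_j)y_j,$$
and put $U=(\sum y_j-x)/6t$. Before imposing the constraint, we have the identities
$$Ds_j=2z_j+2(v_j-\lambda_j)y_j,\qquad Dz_j=(v_j-\lambda_j)s_j-\tfrac12P_j[v_j]\,y_j.$$

Let $\hat g(x,t,\xi,y,s,z)$ be a formal first integral of the system obtained by setting $v_j=U$ and $P_jy_j=0$. Then
$$D\hat g=\sum_j\Big[(2y_j\hat g_{s_j}+s_j\hat g_{z_j})(v_j-U)-\tfrac12\hat g_{z_j}P_j[v_j]\,y_j\Big].$$
Since $v_j-U=(v_j-u)+(x+6tu-\sum y_i)/6t$, this is a lift. Reading off the multiplier of $v_j-u$ gives
$$\{g,y_j\}=2y_jg_{s_j}+s_jg_{z_j}.$$
The remaining brackets follow because $D$ is a derivation of the bracket. The result is a sum of $k$ Lie–Poisson brackets of $\mathfrak{sl}_2$:
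$$\{s_j,y_j\}=2y_j,\qquad\{z_j,y_j\}=s_j,\qquad\{z_j,s_j\}=2z_j.$$

The boundary form contains neither $x$ nor $t$ explicitly. Therefore $\nabla_x$ and $\nabla_t$ are the partial derivatives at fixed $y,s,z$. Using $u_x=P_j(\frac12)$ for the $x$-flow, formula (4.2) gives
$$H^{(x)}=3tu^2-\sum_j(z_j+\lambda_jy_j),$$
$$H^{(t)}=3tu_x^2-xu^2+2\sum_j\big[\lambda_j(u-2\lambda_j)y_j-(u+2\lambda_j)z_j\big],$$
where $u=U$ and $u_x=(\sum s_j-1)/6t$. As a check,
$$\{y_j,H^{(t)}\}=(2u+4\lambda_j)s_j-2u_xy_j,$$
which equals $-\ell_F^*y_j$ on the constraint.

### 4.3 Scaling reductions with no rational Poisson bracket

One cannot replace admissibility by the sole assumption that the PDE is Hamiltonian. For each integer $n\ge1$, the equation
$$u_t+u^nu_x+u_{xxx}=0$$
is Hamiltonian for the operator $D$. It has the scaling symmetry $xu_x+3tu_t+\nu u$, where $\nu=2/n$. At fixed $t\ne0$, after rescaling, the stationary equation is
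$$u'''+u^nu'=xu'+\nu u.\tag{4.3}$$

**Proposition 4.2.** *The flow of (4.3) preserves a nonzero bivector in $(u,u',u'')$, with coefficients rational in $x,u,u',u''$, if and only if $n\in\{1,2,4\}$.*

**Proof.** For $n=1,2,4$ respectively, (4.3) has the first integral
$$yy''-\tfrac12y'^2+\tfrac13y^3+xy^2\quad(y=u-3x),$$
$$u''+\tfrac13u^3-xu,\qquad\qquad uu''-\tfrac12u'^2+\tfrac16u^6-\tfrac12xu^2.$$
The flow preserves volume. Contracting the dual of the volume form with the differential of the first integral gives an invariant Poisson bivector.

For other $n$ we have $2\nu\notin\mathbb Z$. We use the linearization method of Ziglin and Morales–Ramis [MR], and standard Picard–Vessiot theory [PS].

**1)** Suppose that an invariant bivector exists. Replace $u$ by $\varepsilon u$ and take the leading term in $\varepsilon$. This is a nonzero rational bivector invariant under
$$u'''=xu'+\nu u.\tag{4.4}$$
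Written in terms of a fundamental matrix, it becomes an $x$-independent rational bivector on the solution space $\mathbb C^3$. It is invariant under the differential Galois group $\mathsf G$ of (4.4).

**2)** We show that $\mathsf G=SL_3(\mathbb C)$. The Wronskian is constant, so $\mathsf G\subset SL_3$. All solutions are entire, so the Picard–Vessiot field contains no algebraic functions other than rational ones. Hence $\mathsf G$ is connected.

The adjoint of (4.4) is the same equation with $\nu$ replaced by $1-\nu$. If $\mathsf G$ were reducible, one of these two equations would have a solution with rational logarithmic derivative. Being entire, that solution would be $q(x)e^{r(x)}$, with $q,r$ polynomials.

If $r'\neq0$, the dominant terms $r'^3$ and $xr'$ have different degrees and cannot cancel. If $r'=0$, then $\deg q$ equals $-\nu$ or $\nu-1$. Both are impossible, so $\mathsf G$ is irreducible.

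A proper connected irreducible subgroup of $SL_3$ is conjugate to $SO_3$. In that case (4.4) would be equivalent to its adjoint over $\mathbb C(x)$. Their formal power-type solutions at infinity have exponents $-\nu$ and $\nu-1$. An equivalence would force $2\nu\in\mathbb Z$, a contradiction.

**3)** The group $SL_3$ is transitive on $\mathbb C^3\setminus\{0\}$. The stabilizer of a nonzero vector fixes no nonzero element of $\bigwedge^2\mathbb C^3\simeq(\mathbb C^3)^*$. Thus every invariant rational bivector vanishes, contradicting step 1. Q.E.D.

## References

[AK] V.E. Adler, M.P. Kolesnikov: *Non-autonomous reductions of the KdV equation and multi-component analogs of the Painlevé equations $P_{34}$ and $P_3$*, arXiv:2304.11590.

[AMP] E. Aranda-Bricaire, C.H. Moog, J.-B. Pomet: *A linear algebraic framework for dynamic feedback linearization*, IEEE Trans. Automat. Control **40** (1995), 127–132.

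[BN] O.I. Bogoyavlenskii, S.P. Novikov: *The relationship between Hamiltonian formalisms of stationary and nonstationary problems*, Funct. Anal. Appl. **10** (1976), no. 1.

[CMW] S. Carpentier, A.V. Mikhailov, J.P. Wang: *PreHamiltonian and Hamiltonian operators for differential-difference equations*, arXiv:1808.02957.

[DC] K. Druzhkov, A. Cheviakov: *Invariant reduction for partial differential equations. II: The general framework*, arXiv:2501.09313.

[Di] L.A. Dickey: *Soliton Equations and Hamiltonian Systems*, 2nd ed., World Scientific (2003).

[DK] A. De Sole, V.G. Kac: *Non-local Poisson structures and applications to the theory of integrable systems*, arXiv:1302.0148.

[Dr] K. Druzhkov: *Invariant reduction for partial differential equations. III: Poisson brackets*, arXiv:2507.08213.

[Fo] A.P. Fordy: *Scaling symmetry reductions of coupled KdV systems*, arXiv:2405.09694.

[HT] M. Henneaux, C. Teitelboim: *Quantization of Gauge Systems*, Princeton University Press (1992).

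[KL] A.V. Kiselev, J.W. van de Leur: *Variational Lie algebroids and homological evolutionary vector fields*, arXiv:1006.4227.

[KLS] D.S. Kaparulin, S.L. Lyakhovich, A.A. Sharapov: *BRST analysis of general mechanical systems*, arXiv:1207.0594.

[Mo] O.I. Mokhov: *On the Hamiltonian property of an arbitrary evolution system on the set of stationary points of its integral*, Math. USSR-Izv. **31** (1988), 657–664.

[MR] J.J. Morales Ruiz: *Differential Galois Theory and Non-Integrability of Hamiltonian Systems*, Birkhäuser (1999).

[PS] M. van der Put, M.F. Singer: *Galois Theory of Linear Differential Equations*, Springer (2003).

[Sh] A.A. Sharapov: *Peierls brackets in non-Lagrangian field theory*, arXiv:1408.2329.

[Ug] M. Ugaglia: *On the Hamiltonian and Lagrangian structures of time-dependent reductions of evolutionary PDEs*, arXiv:solv-int/9902006.
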